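\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
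\newcommand{\Mat}{\mathrm M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title{Bulk-edge anomalies are continuum limits of lattice edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge index of a continuum Hamiltonian can depend on the boundary condition, which never happens on a lattice. We prove that anomalous boundary conditions nevertheless come from lattices. For an elliptic system of any order $p$ on a half-space of any dimension, every normal self-adjoint boundary condition of Shapiro--Lopatinskii type is the norm resolvent limit of tight-binding models with a fixed range, a fixed number of orbitals and the same internal symmetries. The error is of order $h^p$ in the lattice spacing $h$. This rate is optimal, and it forces the Shapiro--Lopatinskii condition. The ghost charge then becomes a bulk invariant: for the regularized Dirac Hamiltonian it is minus the Chern number that the lattice carries at momenta of order $1/h$. On a bounded domain, such lattice models exist if and only if a class in $K^1(T^*\Omega)$ vanishes. For the regularized Dirac Hamiltonian this means that all boundary components have the same ghost charge.
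\end{abstract}

\section{Introduction}

The bulk-edge correspondence states that the topology of an insulator fixes the net number of modes travelling along its boundary. For tight-binding models this is a theorem, in every dimension and symmetry class, and it holds however the lattice is terminated \cite{Hatsugai,PSB,Kubota}.

Differential operators behave differently. Tauber, Delplace and Venaille \cite{TDV} observed that their number of edge modes can change with the boundary condition, and attributed the mismatch to ghost modes at infinite energy. The effect was established for shallow-water waves in \cite{GJT,GT}. Jud and Tauber \cite{JT} then went through the local self-adjoint boundary conditions of the regularized Dirac Hamiltonian and found open sets of anomalous ones, with ghost charges $\pm1$ and $\pm2$. General formulas for the correction have since been obtained by Kellendonk and Stoiber \cite{KS}, using von Neumann unitaries, and by Bal \cite{Bal}, for elliptic systems of any order in dimension two.

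These works compute the anomaly, but they leave open whether it can occur in a material. A continuum Hamiltonian is usually the long-wave description of a crystal, and crystals obey the correspondence. One may therefore suspect that anomalous boundary conditions are artifacts of extension theory, to which no microscopic edge converges. We show that the opposite is true.

Our main result is that on a half-space \emph{every} elliptic self-adjoint boundary condition is the continuum limit of a finite-range lattice model. There is no restriction on the order of the operator, the dimension or the symmetry class, and no spectral gap is needed. The convergence is in the norm resolvent sense, so the lattice model has no doublers and no additional edge modes at finite energy. This is compatible with the lattice correspondence because the boundary condition dictates the topology of the lattice \emph{bulk}. Our second result identifies the ghost charge with a Chern number located at momenta that disappear in the continuum limit. A connected sample has only one bulk, so its different edges may impose conflicting demands. Our third result determines exactly when this happens on a bounded domain. For the regularized Dirac Hamiltonian, a common ghost charge can always be realized on a lattice, and a difference of ghost charges never can.

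The proof has three steps. First we contract the Cayley transform of the half-space operator to the identity, by a symmetric version of Cuntz's homotopy for the Toeplitz algebra \cite{Cuntz}. Then we stack finitely many operators along this path and obtain a bounded Hamiltonian of finite range. The stack is modelled on domain-wall fermions \cite{Kaplan}, with the mirror fermion removed by a flow in the extra direction as in \cite{GK}. It plays the role of the spectral sections of Melrose and Piazza \cite{MP}. At this stage the range and the number of orbitals grow with the required accuracy. The last step shows that one fixed accuracy is enough: after a local correction, the same model converges at the optimal rate when the spacing shrinks. The correction is inspired by symmetric interior penalty methods \cite{Arnold} and uses quasi-interpolation in the manner of Cl\'ement \cite{Clement}.

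It is a familiar idea that heavy lattice fermions complete the half-integer Hall conductance of a Dirac cone \cite{Haldane,GJK}, and that topology can forbid a lattice regularization \cite{NN}. Boundary conditions have been derived from specific lattice terminations, for instance in \cite{AB}. The closest convergence theorems that we know are those of Cornean, Garde and Jensen, for free Dirac operators \cite{CGJ1} and for the Dirichlet and Neumann Laplacians on a half-space \cite{CGJ2}. A lattice realization of the Atiyah--Patodi--Singer index is given in \cite{Aoki}. These results concern particular operators and schemes, whereas here the boundary problem is arbitrary and the lattice has to be found.

Section~\ref{sec:main} states the results: Theorems~\ref{thm:half}, \ref{thm:ghost} and \ref{thm:domain}. Section~\ref{sec:smoothing} contains the elliptic estimates, and Section~\ref{sec:construction} builds a lattice model from a homotopy. The three theorems are proved in Sections~\ref{sec:half}, \ref{sec:ghost} and \ref{sec:domain}.

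\section{Setting and main results}\label{sec:main}

\subsection{Hamiltonians and boundary conditions}

Let $d\geq2$. The domain $\Omega\subset\R^d$ is either the half-space $\{z=(x,y)\in\R^{d-1}\times\R:\ y>0\}$ or a bounded connected open set with smooth boundary. We consider a formally self-adjoint operator
\[
\cH=\sum_{|\alpha|\leq p}a_\alpha(z)D^\alpha,\qquad D=-\ii\nabla,\qquad p\geq1,
\]
on $\CC^N$-valued functions. It is assumed elliptic: $\sum_{|\alpha|=p}a_\alpha(z)\xi^\alpha$ is invertible for $\xi\neq0$. The coefficients are constant on the half-space, and smooth up to the boundary on a bounded domain. The guiding example is the regularized Dirac Hamiltonian of \cite{JT},
\begin{equation}\label{eq:Dirac}
\cH=-D_x\sigma_1-D_y\sigma_2+(m+\epsilon\Delta)\sigma_3,\qquad m,\epsilon>0,\quad 2m\epsilon<1.
\end{equation}

By a \emph{boundary condition} we always mean a local condition $B\psi=0$ in normal form:
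\begin{equation}\label{eq:bc}
B^j\psi:=\sum_{l=0}^jB^{jl}\,\partial_\nu^l\psi|_{\partial\Omega}=0,\qquad j=0,\dots,p-1.
\end{equation}
Here $\nu$ is the inner normal, $B^{jl}$ is a matrix of tangential differential operators of order at most $j-l$, and the matrix $B^{jj}$ is surjective. Some $B^j$ may be absent. On the half-space the coefficients are constant. On a bounded domain they are smooth, and $B^j$ may take values in a vector bundle. Each class in \cite[Table~1]{JT} takes the form \eqref{eq:bc} after row operations that are invertible for almost every momentum.

\begin{defn}
On the half-space, let $H_B(k)$ be the operator $\cH(k,D_y)$ with domain $\{\psi\in H^p(\R_+;\CC^N):B(k)\psi=0\}$, for $k\in\R^{d-1}$. We call $B$ \emph{self-adjoint} if all $H_B(k)$ are self-adjoint, and we denote their direct integral by $H_B$. We call $B$ \emph{elliptic} if it satisfies the Shapiro--Lopatinskii condition: for $k\neq0$, the problem
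\[
\cH_0(k,D_y)\psi=0,\qquad B_0(k)\psi=0,
\]
formed with the principal parts of $\cH$ and of each $B^j$, has no non-zero solution in $L^2(\R_+;\CC^N)$.

On a bounded domain, $H_B$ is $\cH$ with domain $\{\psi\in H^p(\Omega;\CC^N):B\psi=0\}$. We call $B$ self-adjoint and elliptic if $H_B$ is self-adjoint and the principal parts, frozen at any boundary point, form a self-adjoint elliptic problem on the tangent half-space.
\end{defn}

A \emph{symmetry group} of $H_B$ is a finite group $G$ of unitary or antiunitary maps of $\CC^N$ such that
\begin{equation}\label{eq:sym}
gH_Bg^{-1}=\varsigma(g)H_B,\qquad \varsigma(g)=\pm1.
\end{equation}
This covers the ten Altland--Zirnbauer classes.

\subsection{Lattice regularizations}

We cut $\Omega$ into cells $\Omega\cap h(n+[0,1)^d)$, $n\in\Z^d$, and attach finitely many orbitals to each cell. The orbitals may have additional components, so we regard $L^2(\Omega;\CC^N)$ as a subspace of $L^2(\Omega;\CC^{N'})$ for some $N'\geq N$. \emph{The resolvent of an operator acting in a subspace is always extended by zero.}

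\begin{defn}\label{def:lattice}
A \emph{lattice family} consists, for all small $h>0$, of subspaces $X_n\subset L^2(\Omega;\CC^{N'})$ of functions supported in the $n$-th cell, and of a self-adjoint operator $L_h$ on $\bigoplus_nX_n$, such that
\[
\dim X_n\leq q,\qquad L_h(n,n')=0\ \text{ for }|n-n'|>r,\qquad \norm{L_h}\leq Ch^{-p},
\]
with $N',q,r,C$ independent of $h$. It is a \emph{lattice regularization} of $H_B$ if
\[
\err(h):=\norm{(L_h-\ii)^{-1}-(H_B-\ii)^{-1}}=O(h^p).
\]
It is \emph{symmetric} if the action of $G$ extends to $\CC^{N'}$, preserves each $X_n$, and $L_h$ satisfies \eqref{eq:sym}.

On the half-space, the family is \emph{periodic} if all $X_n$ are dilated translates of one space $X\subset L^2([0,1)^d;\CC^{N'})$, independent of $h$, and $L_h$ is the truncation of a translation-invariant operator $L_h^{\rm bulk}$ on $\ell^2(\Z^d;X)$ plus a boundary term. The latter is translation invariant along the edge and acts in the first $r$ layers. A periodic family is \emph{polynomial} if $X$ consists of polynomials and the hopping matrices of $h^pL_h$ are polynomials in $h$.
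\end{defn}

A periodic family is thus an ordinary tight-binding model on $\ell^2(\Z^{d-1}\times\mathbb N;X)$. Here is our main result.

\begin{thm}\label{thm:half}
Let $B$ be a self-adjoint boundary condition on the half-space. The following are equivalent:
\begin{enumerate}[i)]
\item $B$ is elliptic;
\item $H_B$ has a periodic lattice regularization;
\item some periodic lattice family satisfies $\err(h)=o(h^{p-1})$.
\end{enumerate}
In that case the regularization can be chosen polynomial, and symmetric under any given symmetry group of $H_B$. No periodic lattice family satisfies $\err(h)=o(h^p)$.
\end{thm}

Disorder can be added at no cost. Let $R,R'$ be the two resolvents in $\err(h)$. Let $R_W,R'_W$ be the same resolvents after a bounded self-adjoint potential $W$, compressed to the relevant subspace, has been added to each Hamiltonian. Then
\begin{equation}\label{eq:resolvent}
R_W-R'_W=(1-R_WW)(R-R')(1-WR'_W),
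\end{equation}
so the error remains $O(h^p)$ for every bounded measurable $W$. The same identity with a complex constant $W$ changes the spectral parameter.

\subsection{Edge modes and ghost charge}

Let $B$ be self-adjoint and elliptic on the half-space, and assume that $\cH$ has a spectral gap at $0$ on $\R^d$. Take a continuous function $\varphi$ that increases from $0$ to $1$ within a compact subinterval of the gap, with $\varphi(-\lambda)=1-\varphi(\lambda)$. The edge invariants are the homotopy invariants of the \emph{edge unitary}
\[
V(H_B)=\ee^{-2\pi\ii\varphi(H_B)},
\]
whose fibres differ from $1$ by compact operators. For $d=2$ its winding number is the \emph{edge index} $n(B)$. It counts the eigenvalues of $H_B(k)$ crossing $0$ downwards as $k$ increases, minus those crossing upwards.

We normalize Chern numbers by $C(P)=\frac1{2\pi\ii}\int\tr(P[\partial_1P,\partial_2P])$. The upper band projection $P_+$ of \eqref{eq:Dirac} has Chern number $C_+=1$, which is also the edge index of the Dirichlet condition \cite{JT,KS}. For this Hamiltonian we define the \emph{ghost charge} by
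\[
w(B)=C_+-n(B).
\]
As in \cite{KS,Bal}, modes are counted in the gap, where they determine the edge conductance. The charge $w_\infty$ of \cite{JT} counts them at the bottom of the upper band. The two counts can differ when a branch tends to $+\infty$ without joining that band.

\begin{exmp}\label{ex:q}
For $q_1,q_2\in\R$, the conditions
\[
\partial_y\psi_1+q_1D_x\psi_1+\frac{\psi_2}{2\epsilon}=0,\qquad
\partial_y\psi_2-q_2D_x\psi_2+\frac{\psi_1}{2\epsilon}=0
\]
are self-adjoint for \eqref{eq:Dirac}, and belong to the class $\mathfrak A_{3,4}$ of \cite{JT}. They are elliptic if and only if $|q_1|,|q_2|\neq1$. We check in Section~\ref{sec:principal} that
\[
w=\sum_{j:\,|q_j|>1}\sign q_j.
\]
Theorem~\ref{thm:half} therefore produces lattice edges with each of the ghost charges $0,\pm1,\pm2$.
\end{exmp}

\begin{thm}\label{thm:ghost}
Let $B$ be self-adjoint and elliptic on the half-space, let $\cH$ have a gap at $0$, and let $L_h$ be any periodic lattice regularization of $H_B$.
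\begin{enumerate}[i)]
\item For small $h$, $L_h^{\rm bulk}$ has a gap at $0$, and $V(L_h)$ is homotopic to $V(H_B)$ in the unitary group of $1+C(\mathbb T^{d-1})\otimes\cK$, where $\cK$ denotes the compact operators. The homotopy respects $G$ if $L_h$ is symmetric. For $d=2$, the positive spectral projection $P_h$ of $L_h^{\rm bulk}$ satisfies
\[
n(B)=C(P_h).
\]
\item Let $\cH$ be \eqref{eq:Dirac} and let $L_h$ be polynomial. Let $K_0(\kappa)$, $\kappa\in\mathbb T^2$, be the limit as $h\to0$ of the Bloch matrices of $h^2L_h^{\rm bulk}$. Then $K_0(\kappa)$ is invertible for $\kappa\neq0$, its positive spectral projection extends to a continuous projection $P_0$ on $\mathbb T^2$, and
\[
w(B)=-C(P_0).
\]
\end{enumerate}
\end{thm}

The quasi-momentum $\kappa$ corresponds to the momentum $\kappa/h$. So the lattice band carries the Chern number $C_+$ at finite momenta, where the continuum model sees it, and $-w$ at momenta of order $1/h$.

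\subsection{Bounded domains}

On a bounded domain, the Cayley transforms of the frozen principal problems define an \emph{anomaly class}
\[
\mathfrak a(\cH,B)\in K^1(T^*\Omega)\cong K_1(\overline\Omega),
\]
see Section~\ref{sec:class}. The first group is the compactly supported K-theory of $\Omega\times\R^d$, and the second is the K-homology of $\overline\Omega$.

\begin{thm}\label{thm:domain}
Let $B$ be self-adjoint and elliptic on a bounded domain. Then $H_B$ has a lattice regularization if and only if $\mathfrak a(\cH,B)=0$. In particular it always has one if $\Omega$ is contractible.
\end{thm}

For \eqref{eq:Dirac} the ghost charge depends only on principal parts, see \eqref{eq:relative} below. Freezing $B$ at a boundary point and rotating the tangent half-plane to $y>0$ therefore gives an integer, which is constant on each boundary component.

\begin{cor}\label{cor:planar}
The regularized Dirac Hamiltonian on a bounded planar domain, with a self-adjoint elliptic boundary condition, has a lattice regularization if and only if all boundary components have the same ghost charge.
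\end{cor}

\begin{rem}
We add some comments on the scope of these results.
\begin{itemize}
\item The lattice bulk cannot be chosen before the boundary condition. By Theorem~\ref{thm:ghost}, a discretization of \eqref{eq:Dirac} with Chern number $C_+$ regularizes no condition with $w\neq0$, whatever its termination.
\item Theorems~\ref{thm:half} and \ref{thm:ghost} reduce the continuum correspondence to the lattice one \cite{PSB,Kubota} in all ten classes. The edge invariant of $H_B$, in $\Z$ or $\Z_2$, is the strong bulk invariant of any symmetric periodic regularization.
\item The range and the number of orbitals depend on $\cH$ and $B$. They come from a compactness argument, and we do not estimate them.
\end{itemize}
\end{rem}

\section{Rescaling and smoothing}\label{sec:smoothing}

\subsection{Lattice units}

We dilate $\Omega$ unitarily to $\Omega_h=h^{-1}\Omega$, so that the cells have side one. The operators $h^p\cH$, $h^jB^j$, $h^pH_B$ and $h^pL_h$ become
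\[
\cH_h=\sum_{|\alpha|\leq p}h^{p-|\alpha|}a_\alpha(hz)D^\alpha,\qquad B_h^j,\qquad H_h,\qquad K_h.
\]
The estimate $\err(h)=O(h^p)$ now reads
\begin{equation}\label{eq:goal}
\norm{(K_h-\ii h^p)^{-1}-(H_h-\ii h^p)^{-1}}\leq C.
\end{equation}
We take $0<h\leq h_0$ with $h_0$ small. The trace, extension and interpolation inequalities on $\Omega_h$ then hold uniformly in $h$, and all constants below are independent of $h$. On the half-space $\cH_h$ and $B_h$ are polynomials in $h$, and their values at $h=0$ are the principal parts.

The system \eqref{eq:bc} is triangular with surjective diagonal. As a map on the Cauchy data $(\partial_\nu^l\psi|_{\partial\Omega_h})_{l<p}$, it therefore has a right inverse $A_h$ whose $(l,j)$ entry is a tangential differential operator of order at most $l-j$. On the half-space $A_h$ is a polynomial in $h$.

\begin{lem}\label{lem:fibres}
Let $B$ be self-adjoint on the half-space. The fibres $H_h(k)$ are self-adjoint for all $(h,k)\in[0,1]\times\R^{d-1}$, and their resolvents are norm continuous in $(h,k)$. If $B$ is also elliptic, these resolvents tend to $0$ as $|k|\to\infty$, uniformly in $h$.

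On both kinds of domain, if $B$ is self-adjoint and elliptic, then $\mathcal D(H_h)=\{\psi\in H^p:B_h\psi=0\}$ for $h>0$, and on this space
\begin{equation}\label{eq:apriori}
|\psi|_h:=\sum_{j=0}^ph^{p-j}\norm{\nabla^j\psi}\leq C\big(\norm{H_h\psi}+h^p\norm\psi\big).
\end{equation}
\end{lem}

\begin{proof}
The fibre $H_h(k)$ is self-adjoint if and only if $\ker B_h(k)\subset\CC^{pN}$ is its own annihilator for the Green form. This form is non-degenerate, since the coefficient of $D_y^p$ is invertible, and $B_h(k)$ is surjective. Both depend continuously on $(h,k)$, so the property passes from $h>0$ to $h=0$. The map $\psi\mapsto((\cH_h(k,D_y)-\ii)\psi,B_h(k)\psi)$ on $H^p(\R_+)$ is then bijective. It is polynomial in $(h,k)$, so its inverse is norm continuous.

Let $B$ be elliptic and $|k|=1$. Then $H_0(k)$ has no kernel, and $0$ is not in its essential spectrum because $\cH$ is elliptic. Hence $(\cH_s(k,D_y),B_s(k))$ is uniformly invertible for $|k|=1$ and small $s$. For general $k\neq0$, $H_h(k)$ is a dilate of $|k|^pH_{h/|k|}(k/|k|)$. For large $|k|$ we obtain
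\[
\sum_{l\leq p}|k|^{p-l}\norm{\partial_y^l\psi}\leq C\norm{H_h(k)\psi}.
\]
This gives the decay of the resolvents. Together with the continuity at bounded $k$, it gives $\mathcal D(H_B)\subset H^p$ and $\norm\psi_{H^p}\leq C(\norm{H_B\psi}+\norm\psi)$. On a bounded domain this inequality follows from the closed graph theorem. Rescaling it yields \eqref{eq:apriori}.
\end{proof}

\subsection{A smoothing operator that respects the boundary condition}

A bounded family $(T_h)_{0<h\leq h_0}$ of operators on $L^2(\Omega_h)$ is of \emph{finite type} if its blocks between cells have uniformly bounded rank and vanish beyond a fixed distance. On the half-space we require two more properties. The kernel must be a polynomial of bounded degree in $(z,z',h)$ on each pair of cells. Moreover $T_h$ must be the truncation of a $\Z^d$-periodic operator plus a $\Z^{d-1}$-periodic operator acting in a fixed strip along the boundary. Families of finite type form a $*$-algebra $\cF$. We write $\overline\cF$ for its closure in the norm $\sup_h\norm{T_h}$.

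\begin{lem}\label{lem:Pi}
Let $B$ be self-adjoint and elliptic. There is a family $\Pi\in\Mat_N(\cF)$, commuting with $G$, such that $\ran\Pi_h\subset\mathcal D(H_h)$, the family $H_h\Pi_h$ is of finite type, $\Pi_h:L^2\to H^{p+1}$ is uniformly bounded, and
\begin{equation}\label{eq:Jackson}
\norm{(1-\Pi_h)\psi}_{H^p}\leq C\big(\norm{H_h\psi}+h^p\norm\psi\big),\qquad\psi\in\mathcal D(H_h).
\end{equation}
\end{lem}

\begin{proof}
Let $(\theta_n)$ be the partition of unity formed by the integer translates of a tensor product B-spline of class $C^{3p}$ with integer knots. Whenever the support of $\theta_n$ meets $\Omega_h$, choose a full unit cell in $\Omega_h$ at bounded distance from $n$. On the half-space we take the cell $(n_1,\dots,n_{d-1},\max(n_d,0))$. Let $\psi_n$ be the polynomial of degree less than $p$ that is closest to $\psi$ in $L^2$ of this cell, and set $I\psi=\sum_n\theta_n\psi_n$.

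The operator $I$ has finite range, is bounded from $L^2$ to $H^{3p}$, and reproduces polynomials of degree less than $p$. By the Bramble--Hilbert lemma \cite{BS}, on a Lipschitz patch of bounded size the $H^p$ distance from $\psi$ to these polynomials is at most $C\norm{\nabla^p\psi}$. Summing over patches gives
\begin{equation}\label{eq:BH}
\norm{\psi-I\psi}_{H^p}+\sum_{j=p}^{3p}\norm{\nabla^jI\psi}\leq C\norm{\nabla^p\psi}.
\end{equation}

We now restore the boundary condition. For $l<p$ choose $\chi_l\in C^{p+1}([0,\infty))$, polynomial on $[0,1]$ and zero beyond, with $\chi_l^{(j)}(0)=\delta_{jl}$ for $j<p$. In normal coordinates $(x,y)\in\partial\Omega_h\times[0,1]$ put
\[
(\mathcal E_hf)(x,y)=\sum_{l<p}\chi_l(y)(A_hf)_l(x).
\]
Then $B_h\mathcal E_hf=f$, and $\mathcal E_h:H^{2p}(\partial\Omega_h)\to H^{p+1}(\Omega_h)$ is bounded. Define
\[
\Pi_h=I-\mathcal E_hB_hI.
\]
Its range lies in $\mathcal D(H_h)$, it is bounded into $H^{p+1}$, and both $\Pi_h$ and $H_h\Pi_h$ are of finite type.

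Let $B_h\psi=0$ and $f=B_hI\psi$. In view of \eqref{eq:apriori} and \eqref{eq:BH}, the bound \eqref{eq:Jackson} follows from $\norm f_{H^{2p}}\leq C|\psi|_h$. Since $f=B_h(I\psi-\psi)$, the trace theorem gives $\norm f_{L^2}\leq C\norm{\nabla^p\psi}$. A tangential derivative of $f$ of order $2p$ is a combination of traces of $\nabla^jI\psi$, $j<3p$, with bounded coefficients. By scaling, the coefficients with $j<p$ are $O(h^{2p-j})$. The trace theorem and \eqref{eq:BH} bound each term by $C|\psi|_h$. The intermediate derivatives follow by interpolation.

Finally, replace $\Pi_h$ by the average of $g\Pi_hg^{-1}$ over $G$. This preserves all the properties above.
\end{proof}

\section{From a homotopy to a lattice model}\label{sec:construction}

We identify $\R\cup\{\infty\}$ with the unit circle by the Cayley transform $U(\lambda)=(\lambda+\ii)/(\lambda-\ii)$, so that $1$ corresponds to infinite energy. Let $s(g)=\varsigma(g)$ for unitary $g$ and $s(g)=-\varsigma(g)$ for antiunitary $g$. A unitary $U$ is called \emph{symmetric} if $gUg^{-1}=U^{s(g)}$ for all $g\in G$. For $U=U(H_h)$ this is \eqref{eq:sym}. Whenever components are added, the action of $G$ is extended to them.

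\begin{prop}\label{prop:criterion}
Let $B$ be self-adjoint and elliptic. Assume that, for some $h_0$ and $N_1\geq N$, there is a norm continuous path of symmetric unitaries $U_t\in1+\Mat_{N_1}(\overline\cF)$ with
\[
U_0=\big(U(H_h)\oplus1\big)_h,\qquad U_1=1.
\]
Then $H_B$ has a symmetric lattice regularization. On the half-space it is periodic and polynomial.
\end{prop}

\subsection{A finite stack}

\begin{lem}\label{lem:stack}
Under the assumptions of Proposition~\ref{prop:criterion}, for every $\delta>0$ there are $N'$, a constant invertible Hermitian matrix $Z_\infty$, and a self-adjoint family $Z\in Z_\infty+\Mat_{N'}(\cF)$ satisfying \eqref{eq:sym}, such that for all $h\leq h_0$
\begin{equation}\label{eq:delta}
\norm{(Z_h-\ii)^{-1}-(H_h-\ii)^{-1}}\leq\delta,\qquad\norm{(H_h-Z_h)\Pi_h}\leq\delta.
\end{equation}
Here $\Pi_h$ is extended by zero to the additional components.
\end{lem}

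\begin{proof}
For $M\geq1$ define continuous functions on $\R\cup\{\infty\}$ by
\[
a(\lambda)=\begin{cases}\lambda,&|\lambda|\leq M,\\M^2/\lambda,&|\lambda|\geq M,\end{cases}\qquad
b=\sqrt{M^2-a^2}\;1_{|\lambda|\geq M},\qquad c=\sqrt{M^2-a^2}\;1_{|\lambda|\leq M}.
\]
They satisfy $a^2+b^2+c^2=M^2$ and $bc=0$, and $(a,b,c)=(0,M,0)$ at infinity. View them as functions on the circle, and let $a_j,b_j,c_j$ be these functions of $U_{j/J}$, for $j=0,\dots,J$. On $2J+2$ copies of $L^2(\Omega_h;\CC^{N_1})$ consider
\[
Z=\begin{pmatrix}
a_0&b_0&&&&\\
b_0&-a_0&c_0&&&\\
&c_0&a_1&b_1&&\\
&&b_1&-a_1&\ddots&\\
&&&\ddots&\ddots&b_J\\
&&&&b_J&-a_J
\end{pmatrix}.
\]
The original components sit in the first copy. The entries $b_j$ pair the copies at high energy, and the entries $c_j$ pair them at low energy, where only the first copy is left alone.

We have $\norm Z\leq3M$ and $Z\in Z_\infty+\Mat_{N'}(\overline\cF)$, where $Z_\infty$ is a direct sum of blocks $M\sigma_1$. Since $a$ is odd and $b,c$ are even, conjugation by $g$ multiplies $a_j$ by $\varsigma(g)$ and fixes $b_j,c_j$. So $Z$ and $Z_\infty$ satisfy \eqref{eq:sym} if $G$ acts on the copies alternately by $g$ and by $\varsigma(g)g$.

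The off-diagonal entries of $Z^2$ are zero, or $c_j(a_{j+1}-a_j)$, or $c_j(b_{j+1}-b_j)$, or adjoints of these. The first diagonal entry is $a_0^2+b_0^2$. The others are $M^2$ or $M^2+c_{j-1}^2-c_j^2$; for the last one we use $c_J=0$. By uniform continuity of the path, at fixed $M$,
\[
\norm{Z^2-Y}\to0\quad(J\to\infty),\qquad Y=\diag(a_0^2+b_0^2,M^2,\dots,M^2).
\]
Hence $(Z-\ii)^{-1}=(Z+\ii)(Y+1)^{-1}+o(1)$. On all copies but the first, $(Z+\ii)(Y+1)^{-1}$ has norm $O(1/M)$. Its first column has two non-zero entries, namely the functions
\[
\frac{a+\ii}{a^2+b^2+1},\qquad\frac b{a^2+b^2+1}
\]
of $U_0$. They equal $(\lambda-\ii)^{-1}$ and $0$ for $|\lambda|\leq M$, and they are $O(1/M)$ elsewhere. The first norm in \eqref{eq:delta} is therefore $O(1/M)+o(1)$.

For $\psi\in\mathcal D(H_h)$ we have $Z\psi=(a(H_h)\psi,b(H_h)\psi,0,\dots)$, so
\[
\norm{(H_h-Z)\Pi_h}\leq2\norm{1_{|H_h|\geq M}H_h\Pi_h}.
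\]
By Lemma~\ref{lem:Pi}, $H_h\Pi_h$ is bounded from $L^2$ to $H^1$. Given $\varepsilon>0$, cutting off near the boundary and mollifying approximates any $f$ in the unit ball of $H^1$, within $\varepsilon$ in $L^2$, by some $f'\in\mathcal D(H_h)$ with $\norm{H_hf'}\leq C_\varepsilon$. Then $\norm{1_{|H_h|\geq M}f}\leq\varepsilon+C_\varepsilon/M$. So the second norm in \eqref{eq:delta} tends to $0$ as $M\to\infty$, uniformly in $h$ and $J$.

Choose $M$, and then $J$, so that both norms are at most $\delta/2$. Replace $Z-Z_\infty$ by a sufficiently close self-adjoint family $T$ of finite type, and average $\varsigma(g)gTg^{-1}$ over $G$.
\end{proof}

\subsection{Correction at low energy}

Lemma~\ref{lem:stack} compares the resolvents at $\ii$, whereas \eqref{eq:goal} concerns the point $\ii h^p$, where each of them may be as large as $h^{-p}$. The next lemma bridges this gap. What matters is that the required $\delta$ does not depend on $\eta$.

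\begin{lem}\label{lem:stability}
For every $C_0$ there is $\delta>0$ with the following property. Let $H$ be self-adjoint in a closed subspace $\mathfrak h$ of a Hilbert space, let $Z$ be bounded and self-adjoint on the whole space, and let $\Pi$ be bounded with range in $\mathcal D(H)$. Assume that, for some $\eta>0$ and all $u\in\mathcal D(H)$,
\begin{gather}
\norm{(H-\ii)\Pi}\leq C_0,\qquad\norm{(H-\ii)(1-\Pi)u}\leq C_0(\norm{Hu}+\eta\norm u),\label{eq:hyp1}\\
\norm{(Z-\ii)^{-1}-(H-\ii)^{-1}}\leq\delta,\qquad\norm E\leq\delta,\quad\text{where }E=(H-Z)\Pi.\label{eq:hyp2}
\end{gather}
Then $K=Z+E+E^*-\Pi^*E$ is self-adjoint and $\norm{(K-\ii\eta)^{-1}-(H-\ii\eta)^{-1}}\leq1$.
\end{lem}

\begin{proof}
We take $\delta\leq1$, and the constants $C$ depend only on $C_0$. The operator $\Pi^*E=\Pi^*(H-Z)\Pi$ is self-adjoint, hence so is $K$. With $Q=1-\Pi$ we can write
\begin{equation}\label{eq:K}
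K=ZQ+H\Pi+E^*Q.
\end{equation}
For $u\in\mathcal D(H)$ and arbitrary $v$ this gives
\begin{align}
\ip{Kv}u-\ip v{Hu}&=\ip{ZQv}{Qu}-\ip{Qv}{HQu}\notag\\
&=\big\langle(Z+\ii)Qv,\ \big[(H-\ii)^{-1}-(Z-\ii)^{-1}\big](H-\ii)Qu\big\rangle.\label{eq:form}
\end{align}
Let $\Xi=(H-\ii\eta)^{-1}-(K-\ii\eta)^{-1}$. Fix a unit vector $\phi$ and put $v=(K+\ii\eta)^{-1}\phi$.

We first estimate $(Z+\ii)Qv$. We have $v=v_0-\Xi^*\phi$, where $v_0=(H+\ii\eta)^{-1}\phi$ satisfies $\norm{Hv_0}\leq1$ and $\eta\norm{v_0}\leq1$. By \eqref{eq:hyp1}, $Qv_0$ and $H\Pi v_0=Hv_0-HQv_0$ have norm at most $C$. Hence $\norm{Qv}+\norm{H\Pi v}\leq C(1+\norm\Xi)$. Since $\norm{Kv}\leq1$, \eqref{eq:K} yields
\begin{equation}\label{eq:Qv}
\norm{(Z+\ii)Qv}\leq C(1+\norm\Xi).
\end{equation}

For $f\in\mathfrak h$ put $u=(H-\ii\eta)^{-1}f$. Then $\ip\phi{\Xi f}=\ip{Kv}u-\ip v{Hu}$, so \eqref{eq:form}, \eqref{eq:hyp1} and \eqref{eq:hyp2} give
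\[
|\ip\phi{\Xi f}|\leq2C_0\delta\,\norm{(Z+\ii)Qv}\,\norm f.
\]
For $f\perp\mathfrak h$ we have $\ip\phi{\Xi f}=-\ip vf=-\ip{Qv}f$, and $\norm{(Z-\ii)^{-1}f}\leq\delta\norm f$ by \eqref{eq:hyp2}. Thus
\[
|\ip\phi{\Xi f}|\leq\delta\,\norm{(Z+\ii)Qv}\,\norm f.
\]
With \eqref{eq:Qv} we conclude that $\norm\Xi\leq C\delta(1+\norm\Xi)$. As $\Xi$ is bounded, it suffices to take $C\delta\leq1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
By Lemma~\ref{lem:Pi}, $H_h$ and $\Pi_h$ satisfy \eqref{eq:hyp1} with $\eta=h^p$ and a constant $C_0$ independent of $h$. Take $\delta$ from Lemma~\ref{lem:stability}, and then $Z$ from Lemma~\ref{lem:stack}. We obtain a self-adjoint family $\widetilde K=Z_\infty+T$, with $T$ of finite type, which satisfies \eqref{eq:sym} and \eqref{eq:goal}.

Choose spaces $Y_n$ of scalar functions on the cells, of bounded dimension and stable under complex conjugation, such that $\ran T_h\subset\bigoplus_nX_n$ with $X_n=Y_n\otimes\CC^{N'}$. On the half-space take all polynomials up to a fixed degree. Then $\bigoplus_nX_n$ reduces $\widetilde K_h$. On its complement $\widetilde K_h=Z_\infty$, whose resolvent at $\ii h^p$ is bounded. So the restriction $K_h$ of $\widetilde K_h$ to $\bigoplus_nX_n$ still satisfies \eqref{eq:goal}, and $h^{-p}K_h$, dilated back to $\Omega$, is the required family.
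\end{proof}

\section{The half-space}\label{sec:half}

\subsection{Wiener--Hopf operators}

On $L^2(\R_+)$ consider the real operator
\[
(Sf)(y)=f(y)-2\int_0^y\ee^{y'-y}f(y')\,\dd y'.
\]
It is the unilateral shift in the basis of Laguerre functions, and it generates the Toeplitz algebra $\cT$. By Coburn's theorem \cite{Murphy}, every isometry in a unital C$^*$-algebra is the image of $S$ under a unique unital $*$-homomorphism defined on $\cT$. Let $\cT_0$ be the kernel of the character $S\mapsto1$. It is generated by $1-S$, and it consists of the sums of a compact operator and a Wiener--Hopf operator $1_{\R_+}f(D_y)1_{\R_+}$ with $f\in C_0(\R)$, see \cite{ANS}. After Fourier transform in $x$, the algebra
\[
\cW=C_0(\R^{d-1})\otimes\cT_0
\]
acts on $L^2(\Omega)$. It is generated by truncated convolutions with continuous compactly supported kernels. These kernels can be approximated by polynomials on each pair of cells. Approximating by polynomials in $h$ as well, we get
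\begin{equation}\label{eq:WinF}
C([0,h_0];\cW)\subset\overline\cF.
\end{equation}

The resolvent $(H_h(k)-\ii)^{-1}$ differs from the Wiener--Hopf operator with symbol $(\cH_h(k,\cdot)-\ii)^{-1}$ by an operator of finite rank, because the range of the difference consists of solutions of a homogeneous ordinary differential equation. For elliptic $B$, Lemma~\ref{lem:fibres} thus shows that
\begin{equation}\label{eq:inW}
h\mapsto U(H_h)\in1+\Mat_N(\cW)\quad\text{is norm continuous on }[0,1].
\end{equation}

\subsection{Contracting the Cayley transform}

Cuntz \cite{Cuntz} proved that $K_*(A\otimes\cT_0)=0$ for every C$^*$-algebra $A$. We adapt his homotopy so that it preserves $G$.

\begin{prop}\label{prop:contraction}
Let $U\in1+\Mat_N(\cW)$ be a symmetric unitary. For some $N_1$, $U\oplus1$ is connected to $1$ by symmetric unitaries in $1+\Mat_{N_1}(\cW)$.
\end{prop}

\begin{proof}
Let $e_0,e_1,\dots$ be the basis of $\ell^2(\mathbb N)$ and $e_{jl}$ the matrix units. For $t\in[0,1]$ put
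\[
S_t=\big((1-t)S+t\big)\otimes e_{00}+\sqrt{t(1-t)}\,(1-S)\otimes e_{10}+1\otimes\sum_{j\geq1}e_{j+1,j}.
\]
Using $S^*S=1$ one finds $S_t^*S_t=1$. Moreover $S_t-S_1$ lies in $\cT_0\otimes\cK$, which is an ideal of $\cT\otimes\mathcal B(\ell^2)$. Let $\alpha_t$ be the homomorphism with $\alpha_t(S)=S_t$, applied at each $k$ and to each matrix entry. Then $Y_t=\alpha_t(U)$ is a norm continuous path of unitaries with $Y_t-Y_1\in\Mat_N(\cW)\otimes\cK$. With respect to $\ell^2=\CC e_0\oplus e_0^\perp$,
\begin{equation}\label{eq:ends}
Y_0=U\oplus Y',\qquad Y_1=1\oplus Y',
\end{equation}
with the same $Y'$. Let $G$ fix the vectors $e_j$. Since $S$ and $S_t$ are real, each $Y_t$ is symmetric.

It remains to cancel $Y'$. Tensor with $\CC^2$, let $\pi_\pm=(1\pm\sigma_1)/2$, and set
\[
v_\pm=Y_1\otimes\pi_\pm+1\otimes\pi_\mp,\qquad U_t=v_+^*\,\diag(Y_t,Y_1)\,v_-^*.
\]
Since $v_+v_-=\diag(Y_1,Y_1)$, we have
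\[
U_t-1=v_+^*\,\diag(Y_t-Y_1,0)\,v_-^*\ \in\ \Mat_N(\cW)\otimes\cK(\ell^2\otimes\CC^2).
\]
Thus $U_1=1$. By \eqref{eq:ends}, $v_\pm$ are the identity on $\CC e_0\otimes\CC^2$ and $U_0=U\oplus1$. Let $g$ act on $\CC^2$ with the additional factor $\diag(1,s(g))$. If $s(g)=1$, conjugation by $g$ fixes all three factors of $U_t$. If $s(g)=-1$, it exchanges $\pi_\pm$ and sends $Y_t$ to $Y_t^*$. It then sends $v_\pm$ to $v_\mp^*$, and $U_t$ to $U_t^*$. So $U_t$ is symmetric.

Finally let $e$ be the projection onto $\operatorname{span}(e_0,\dots,e_l)\otimes\CC^2$, which commutes with $G$. For large $l$, $eU_te+1-e$ is uniformly close to $U_t$, so $eU_te$ is invertible on $\ran e$. The unitary parts of its polar decompositions form the required path.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}

Let $B$ be elliptic. By \eqref{eq:inW}, the path $t\mapsto(U(H_{(1-t)h}))_h$ joins the family $U(H_h)$ to the constant family $U(H_0)$ through symmetric unitaries. Proposition~\ref{prop:contraction} continues it to $1$. By \eqref{eq:WinF}, Proposition~\ref{prop:criterion} applies and gives a symmetric polynomial regularization. So i) implies ii), which clearly implies iii).

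For the lower bounds, take any periodic lattice family and let $P$ be the projection onto $\bigoplus_nX_n$. Let $F=1_{|D_x|\geq\Lambda/h}$. The norm of $PF$ is independent of $h$. It tends to $0$ as $\Lambda\to\infty$, as one sees by approximating a basis of $X$ by smooth functions supported inside the cell. Fix $\Lambda$ with $\norm{PF}\leq1/2$. The resolvent $R=(H_B-\ii)^{-1}$ commutes with $F$, and $(1-P)(L_h-\ii)^{-1}=0$. Using the continuity in Lemma~\ref{lem:fibres}, we get
\begin{equation}\label{eq:lower}
\err(h)\geq\norm{(1-P)FR}\geq\tfrac12\norm{FR}=\tfrac12\sup_{|k|\geq\Lambda/h}\norm{(H_B(k)-\ii)^{-1}}.
\end{equation}
Testing on a fixed function in $C_c^\infty(\R_+)$ gives $\norm{(H_B(k)-\ii)^{-1}}\geq c|k|^{-p}$ for $|k|\geq1$. Hence $\err(h)\geq c'h^p$.

Suppose now that $B$ is not elliptic. There are a unit vector $\omega$ and $0\neq\psi\in H^p(\R_+)$ with $\cH_0(\omega,D_y)\psi=0$ and $B_0(\omega)\psi=0$. As $B_s(\omega)\psi=O(s)$, a correction of size $O(s)$ in $H^p$ gives $\psi_s\in\mathcal D(H_s(\omega))$ with $H_s(\omega)\psi_s=O(s)$. Since $H_B(\omega/s)$ is a dilate of $s^{-p}H_s(\omega)$, we obtain $\norm{(H_B(\omega/s)-\ii)^{-1}}\geq cs^{p-1}$. Then \eqref{eq:lower} gives $\err(h)\geq c'h^{p-1}$, so iii) fails. \qed

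\section{The ghost charge as a Chern number}\label{sec:ghost}

\subsection{Proof of Theorem~\ref{thm:ghost}}

\paragraph{Edge invariants.}
Move the boundary to $y=-\infty$ by lattice translations. The resolvents of $H_B$ and $L_h$ converge strongly to those of $\cH$ and $L_h^{\rm bulk}$, so the latter also differ by $O(h^p)$. Therefore any compact subinterval of the gap of $\cH$ is free of spectrum of $L_h^{\rm bulk}$ for small $h$.

The function $f=\ee^{-2\pi\ii\varphi}-1$ is supported in such an interval. So $f(L_h)$ and $f(H_B)$ have vanishing bulk parts; for $H_B$ we use \eqref{eq:inW}. After Bloch decomposition along the edge with period $h$, both belong to $C(\mathbb T^{d-1})\otimes\cK$. By the Stone--Weierstrass theorem, norm resolvent convergence implies $\norm{f(L_h)-f(H_B)}\to0$. For small $h$ the segment from $V(L_h)=1+f(L_h)$ to $V(H_B)$ thus consists of invertible operators. Their unitary parts give the homotopy, which is symmetric if both ends are.

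For $d=2$, folding the momentum line onto a circle does not change the winding number. The winding number of $V(L_h)$ equals $C(P_h)$ by the bulk-edge correspondence for finite-range periodic lattice models with a boundary term \cite{Hatsugai,PSB}. This proves i).

\paragraph{The two scales of the lattice band.}
Let $K_h(\kappa)$ be the bulk Bloch matrix in lattice units, acting on $X$, for $\kappa\in[-\pi,\pi]^2$. Both bulk operators have a gap, so \eqref{eq:resolvent} extends their comparison uniformly to the whole imaginary axis. In lattice units the difference of their resolvents is therefore bounded there by a constant.

The Bloch fibre of $\cH_h$ is $\bigoplus_{n\in\Z^2}\cH_h(\kappa+2\pi n)$, and the terms with $n\neq0$ have uniformly bounded inverses. Let $\iota_\kappa$ send $v\in\CC^2$ to the function $\ee^{\ii\kappa\cdot z}v$ on the unit cell. We obtain
\begin{equation}\label{eq:Bloch}
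\norm{(K_h(\kappa)-\ii\eta)^{-1}-\iota_\kappa(\cH_h(\kappa)-\ii\eta)^{-1}\iota_\kappa^*}\leq C,\qquad\eta\in\R\setminus\{0\}.
\end{equation}
By continuity this holds for all $\kappa$, and also at $h=0$, where $\cH_0(\kappa)=-\epsilon|\kappa|^2\sigma_3$. Letting $\eta\to0$ shows that $K_0(\kappa)$ is invertible for $\kappa\neq0$, and that $\ker K_0(0)=\ran\iota_0$.

With $\sign0=0$, every Hermitian matrix satisfies
\[
\sign A=\frac1\pi\int_0^\infty\big[(A-\ii\eta)^{-1}+(A+\ii\eta)^{-1}\big]\dd\eta,
\]
and the integrand is $O(\eta^{-2})$ at infinity. By \eqref{eq:Bloch} and dominated convergence,
\[
\Phi(h,\kappa)=\tfrac12\big(1_X+\sign K_h(\kappa)\big)-\tfrac12\,\iota_\kappa\big(1+\sign\cH_h(\kappa)\big)\iota_\kappa^*
\]
is jointly continuous for small $h\geq0$, including at $(0,0)$. Its value $\Phi_0$ at that point is the projection onto the strictly positive spectrum of $K_0(0)$, which is orthogonal to $\ran\iota_0$. Writing $P_+(\infty)=\diag(0,1)$ for the limit of $P_+$ at infinity, we have
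\begin{equation}\label{eq:twoscale}
P_h(\kappa)=\Phi(h,\kappa)+\iota_\kappa P_+(\kappa/h)\iota_\kappa^*,\qquad P_0(\kappa)=\Phi(0,\kappa)+\iota_\kappa P_+(\infty)\iota_\kappa^*.
\end{equation}
The second formula extends $P_0$ continuously to $\kappa=0$.

Deform $P_0$ slightly so that it equals $P_0(0)$ on a small disc around $0$. Deform $P_+$ slightly so that it equals $P_+(\infty)$ outside a large disc. By \eqref{eq:twoscale}, for small $h$ the projection $P_h$ is uniformly close to the continuous projection that equals $P_0$ outside the small disc and $\Phi_0\oplus\iota_0P_+(\kappa/h)\iota_0^*$ inside. Chern numbers add under this gluing, so
\[
C(P_h)=C(P_0)+C_+.
\]
By i) the left-hand side is $n(B)$, which proves ii). \qed

\subsection{Dependence on the principal parts}\label{sec:principal}

Let $d=2$, and let $B,B'$ be self-adjoint elliptic conditions for the same gapped $\cH$. We recall the comparison formula of \cite{KS} in the form we need:
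\begin{equation}\label{eq:relative}
n(B)-n(B')=\wind\big(U(H_B)U(H_{B'})^*\big)=\wind\big(U(H_0)U(H'_0)^*\big),
\end{equation}
where $H_0,H_0'$ are the two principal problems. To see it, deform $\ee^{-2\pi\ii\varphi}$ to $U$ through circle-valued functions $f$ on $\R\cup\{\infty\}$ with $f(\infty)=1$. Each product $f(H_B)f(H_{B'})^*$ lies in $1+C_0(\R)\otimes\cK$, because the bulk parts cancel. This gives the first equality, and the second follows by letting $h\to0$ in \eqref{eq:inW}.

For Example~\ref{ex:q}, take for $B'$ the Dirichlet condition, so that $w(B)=n(B')-n(B)$. By \eqref{eq:relative} we may compute this difference for the operator $(\epsilon\Delta-1)\sigma_3$, dropping the terms $\psi_j/2\epsilon$ from $B$. The components decouple, and the Dirichlet problem has no edge modes. For $B$ the edge energies are
\[
\epsilon(q_1^2-1)k^2-1\quad(q_1k>0),\qquad 1-\epsilon(q_2^2-1)k^2\quad(q_2k<0).
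\]
The $j$-th branch crosses $0$ exactly when $|q_j|>1$, and its slope then has the sign of $q_j$. This gives the stated value of $w$.

\section{Bounded domains}\label{sec:domain}

In this section $\Omega$ is bounded and $G$ is trivial.

\subsection{The anomaly class}\label{sec:class}

We use the symbol algebra of Aastrup, Nest and Schrohe \cite{ANS}. Let $\Sigma$ consist of the pairs
\[
(\sigma,\tau),\qquad\sigma\in C_0(\overline\Omega\times\R^d),\quad\tau\in C_0(T^*\partial\Omega)\otimes\cT_0,
\]
such that $\tau(z,k)$ is, up to a compact operator, the Wiener--Hopf operator with symbol $\xi\mapsto\sigma(z,k+\xi\nu_z)$. For $z\in\partial\Omega$ we view $\tau_z=\tau(z,\cdot)\in\cW$ as an operator on the tangent half-space. There are two exact sequences,
\begin{gather}
0\to C_0(T^*\Omega)\to\Sigma\to C_0(T^*\partial\Omega)\otimes\cT_0\to0,\label{eq:seq1}\\
0\to C_0(T^*\partial\Omega)\otimes\cK\to\Sigma\to C_0(\overline\Omega\times\R^d)\to0.\label{eq:seq2}
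\end{gather}
The quotient in \eqref{eq:seq1} has zero K-theory by Cuntz's theorem, so $K_1(\Sigma)\cong K^1(T^*\Omega)$.

The Cayley transforms of the principal symbol and of the frozen principal boundary problems form a unitary $u_B\in1+\Mat_N(\Sigma)$. Indeed, the proofs of Lemma~\ref{lem:fibres} and of \eqref{eq:inW} apply with $z$ as an additional parameter. We define
\[
\mathfrak a(\cH,B)=[u_B]\in K_1(\Sigma)\cong K^1(T^*\Omega).
\]

\subsection{Quantization}

We need to lift homotopies from $\Sigma$ to $\overline\cF$. The construction is a variant of the continuous field in \cite{ANS}. We give a direct proof, by the method of limit operators, which also covers the resolvent of $H_B$.

Call a family on $L^2(\Omega_h)$ \emph{smooth} if its kernels are restrictions of functions on $\R^{2d}$ that are uniformly bounded, uniformly Lipschitz, and supported within a fixed distance of the diagonal. Smooth families form a $*$-algebra. Its closure $\mathcal L$ is contained in $\overline\cF$, since such kernels can be approximated by piecewise constant ones.

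A \emph{blow-up} is a sequence $h_n\to0$, $z_n\to z$ in $\overline\Omega$, such that either all $z_n$ lie on $\partial\Omega$, or $\dist(z_n,\partial\Omega)/h_n\to\infty$. Let $T^{(n)}$ be $T_{h_n}$, translated so that $z_n/h_n$ becomes the origin, and extended by zero to $L^2(\R^d)$. We say that $T$ has the \emph{symbol} $(\sigma,\tau)\in\Sigma$ if, along every blow-up, $T^{(n)}$ converges weakly to $\tau_z$ in the first case and to the Fourier multiplier $\sigma(z,D)$ in the second. Let $\mathcal A\subset\mathcal L$ be the set of families that have a symbol.

\begin{lem}\label{lem:symbol}
The set $\mathcal A$ is a C$^*$-algebra, and the symbol map $\mathcal A\to\Sigma$ is a surjective $*$-homomorphism. Its kernel consists of the $T\in\mathcal L$ with $\norm{T_h}\to0$. The family $U(H_h)$ belongs to $1+\Mat_N(\mathcal A)$ and has the symbol $u_B$.
\end{lem}

\begin{proof}
Let $T\in\mathcal L$ and let $\Gamma$ be a cube. Along a blow-up the sequence $T^{(n)}1_\Gamma$ is precompact in norm. For smooth families this follows from the Arzel\`a--Ascoli theorem and the local convergence of the translated domains, and it passes to the closure. Weak convergence of $T^{(n)}$ therefore implies norm convergence of $T^{(n)}1_\Gamma$, and hence strong convergence. So the symbol map preserves products and adjoints. It is contractive, so $\mathcal A$ is closed.

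Let $f\in C^\infty(\R^d)$, and let $\rho$ have a smooth compactly supported Fourier transform. The family $1_{\Omega_h}f(hz)\rho(D)1_{\Omega_h}$ lies in $\mathcal A$. Its symbol is $f\rho$ together with the corresponding Wiener--Hopf operators. These symbols generate a $C(\overline\Omega)$-submodule of $\Sigma$ that exhausts the fibre, $C_0(\R^d)$ or $\cW$, over every point. A partition of unity shows that they generate $\Sigma$, which gives surjectivity.

An operator $T'$ of range $r$ satisfies $\norm{T'}\leq3^{d/2}\sup_\Gamma\norm{T'1_\Gamma}$, where $\Gamma$ runs over the cubes of side $r$. Suppose that $T\in\mathcal A$ and $\limsup_{h\to0}\norm{T_h}>0$. Approximating $T$ by a smooth family, we find $h_n\to0$ and cubes $\Gamma_n$ of a fixed size with $\norm{T_{h_n}1_{\Gamma_n}}\geq c>0$. Along a subsequence, these cubes stay at bounded distance from the centres $z_n/h_n$ of a blow-up. By the norm convergence above, the symbol of $T$ is not zero. This identifies the kernel.

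Next we show that $R_h=(H_h-\ii)^{-1}$ lies in $\Mat_N(\mathcal L)$. By \eqref{eq:apriori} and interpolation, $R_h$ and $R_h^*$ are uniformly bounded from $L^2$ to $H^p$. Let $|\xi|\leq1$ and $\norm f=1$. The function $\ee^{\ii\xi\cdot z}R_hf$ solves the resolvent equation with right-hand side $\ee^{\ii\xi\cdot z}f$, up to $O(|\xi|)$ in $L^2$. It satisfies the $j$-th boundary condition up to $O(|\xi|)$ in $H^{p-j-1/2}$. Using $A_h$ and a lifting of traces, we restore the boundary condition by a correction of size $O(|\xi|)$ in $H^p$. Hence
\[
\norm{\ee^{-\ii\xi\cdot z}R_h\ee^{\ii\xi\cdot z}-R_h}\leq C|\xi|.
\]
Average over $\xi$ against a probability density that is concentrated near $0$ and has a compactly supported Fourier transform. This approximates $R_h$, uniformly in $h$, by operators $T'_h$ of a fixed range. Now let $J_s$ be convolution with a mollifier of width $s$, truncated to $\Omega_h$. Since $\norm{(1-J_s)\psi}\leq Cs^{1/2}\norm\psi_{H^1}$, the operators $J_sR_hJ_s$ approximate $R_h$ uniformly. So do the families $J_sT'_hJ_s$, which are smooth.

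Finally, along a blow-up the functions $R^{(n)}f$ have extensions that are bounded in $H^p(\R^d)$. The coefficients converge locally to the frozen principal ones. Every weak limit therefore solves the frozen resolvent equation. In the boundary case it also satisfies the frozen boundary condition, since the traces converge locally by Rellich's theorem. This solution is unique, so $R^{(n)}$ converges weakly to the frozen resolvent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:domain}}

\paragraph{Sufficiency.}
If $\mathfrak a(\cH,B)=0$, then $u_B\oplus1$ is connected to $1$ by unitaries in $1+\Mat_{N_1}(\Sigma)$, for some $N_1$. Lift this path to unitaries in $1+\Mat_{N_1}(\mathcal A)$, starting from $1$. By Lemma~\ref{lem:symbol}, its other end differs from $U(H_h)\oplus1$ by $o(1)$. After decreasing $h_0$ we can join the two by a short path. Since $\mathcal A\subset\overline\cF$, Proposition~\ref{prop:criterion} gives a regularization.

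\paragraph{Necessity.}
We return to $\Omega$ and let $h$ run through a sequence tending to $0$. Let $\mathcal Q$ be the algebra of bounded sequences of compact operators on $L^2(\R^d)$, modulo sequences tending to $0$. Let $\mathcal C\subset\mathcal Q$ be given by the sequences that act in $L^2(\Omega)$ and commute asymptotically with $C(\overline\Omega)$. Families of finite type define elements of $\mathcal C$. So Lemma~\ref{lem:symbol} gives a $*$-homomorphism
\[
\mathrm{Op}:\Sigma\to\mathcal C,\qquad\mathrm{Op}(u_B)=\big(U(h^pH_B)\big)_h.
\]

Let $L_h$ be a regularization. For $\lambda\geq1$, the sequence $U(h^pH_B)$ is homotopic to $U(\lambda h^pH_B)$. Applying \eqref{eq:resolvent} at the spectral parameter $\ii/(\lambda h^p)$, we get for small $h$
\[
\norm{U(\lambda h^pH_B)-U(\lambda h^pL_h)}\leq\frac{8\err(h)}{\lambda h^p},
\]
where both Cayley transforms are extended by $1$. For large $\lambda$ this is less than $1$, so the two sequences have the same class in $K_1(\mathcal C)$. But $h^pL_h$ is bounded and of finite type. The spectrum of $U(\lambda h^pL_h)$ on $\bigoplus_nX_n$ thus stays away from $1$, and this unitary has a logarithm in $\Mat_{N'}(\mathcal C)$. Hence $\mathrm{Op}_*\mathfrak a=0$.

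It remains to see that $\mathrm{Op}_*$ is injective. We use two classical facts, in which $Y$ is a finite complex.
\begin{enumerate}[a)]
\item The quantization $f(z)\rho(\xi)\mapsto f(z)\rho(hD)$ defines a $*$-homomorphism $C_0(\R^{2d})\to\mathcal Q$, which sends the Bott generator, up to sign, to the class of a rank one projection \cite{ENN}. By Bott periodicity, the induced map $K^0(\R^{2d}\times Y)\to K_0(\mathcal Q\otimes C(Y))$ is injective.
\item For $\theta\in K^1(\overline\Omega\times Y)$, multiplication by $\theta$ followed by extension by zero defines a map
\[
K^1(T^*\Omega)\to K^0(\R^{2d}\times Y)\cong K^0(Y).
\]
Under Poincar\'e duality $K^1(T^*\Omega)\cong K_1(\overline\Omega)$, it is the slant product with $\theta$. It is injective when $Y$ is a suitable Spanier--Whitehead dual of $\overline\Omega$ and $\theta$ is the duality class \cite[Part~III]{Adams}.
\end{enumerate}
Since $\mathcal C$ commutes with $C(\overline\Omega)$, multiplication is a $*$-homomorphism $\mathcal C\otimes C(\overline\Omega\times Y)\to\mathcal Q\otimes C(Y)$. On $C_0(T^*\Omega)\otimes C(\overline\Omega\times Y)$, its composition with $\mathrm{Op}\otimes\mathrm{id}$ is the product of functions, extended by zero and quantized as in a). So it sends $(\mathrm{Op}_*\mathfrak a)\otimes\theta$ to the image of $\mathfrak a$ under the two injective maps in b) and a). Therefore $\mathrm{Op}_*\mathfrak a=0$ implies $\mathfrak a=0$.

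If $\Omega$ is contractible, then $K_1(\overline\Omega)=0$, which gives the last assertion. \qed

\subsection{Proof of Corollary~\ref{cor:planar}}

Let $\Gamma_0,\dots,\Gamma_l$ be the boundary components, with ghost charges $w_0,\dots,w_l$. Let $u_D$ be the symbol of the Dirichlet problem. The Cayley transforms of the frozen Dirichlet problems for $(\epsilon\Delta-\mu)\sigma_3$, $0\leq\mu\leq\infty$, connect $u_D$ to $1$. Hence $\mathfrak a=[u_Bu_D^*]$.

The unitary $u_Bu_D^*$ differs from $1$ by a matrix over the ideal in \eqref{eq:seq2}. The $K_1$ group of this ideal is $K^1(T^*\partial\Omega)=\Z^{l+1}$, with coordinates given by the winding numbers over one point of each $\Gamma_j$. By \eqref{eq:relative}, the class of $u_Bu_D^*$ in this group is $-(w_0,\dots,w_l)$. By exactness, $\mathfrak a=0$ if and only if this vector lies in the image of the connecting map
\[
K^0(\overline\Omega\times\R^2)\to\Z^{l+1}.
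\]
The domain $\overline\Omega$ has the homotopy type of a wedge of circles, so the first group is $\Z$, generated by the Bott class. Over a boundary point, \eqref{eq:seq2} restricts to
\[
0\to C_0(\R)\otimes\cK\to\cW\to C_0(\R^2)\to0,
\]
whose connecting map is an isomorphism because $K_*(\cW)=0$. The rotations that identify the tangent half-planes preserve the Bott class. The image is therefore generated by $(1,\dots,1)$, and $\mathfrak a=0$ if and only if $w_0=\dots=w_l$. Theorem~\ref{thm:domain} concludes the proof. \qed

\end{document}
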